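\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Existence of Quasimeromorphic Mappings: A Short Proof]{A Short Proof of the Existence of Quasimeromorphic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Saucan's theorem that a Kleinian group acting on $\HH^n$, whose elliptic elements have bounded orders, admits a non-constant automorphic quasimeromorphic mapping. The required fat triangulation is the barycentric subdivision of the Delaunay tessellation of a single invariant set of points. The argument is the same in all dimensions, and the singular set needs no separate treatment.
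\end{abstract}
\maketitle

\section{Introduction}

This note concerns quasimeromorphic mappings $f:\HH^n\to\widehat{\RR^n}=\RR^n\cup\{\infty\}$ that are automorphic with respect to a Kleinian group $G$, meaning that
\begin{equation}
f\circ g=f\qquad\text{for all } g\in G.
\end{equation}
A \emph{Kleinian group} is a discrete group of orientation-preserving isometries of $\HH^n$, not necessarily finitely generated. A continuous mapping is \emph{quasimeromorphic} if it is locally of class $W^{1,n}$ and, for some constant $K$,
\begin{equation}\label{qm}
|f'(x)|^n\le K J_f(x)\qquad\text{almost everywhere}.
\end{equation}
This condition is conformally invariant. We therefore use the hyperbolic metric in the source and identify $\widehat{\RR^n}$ with the round sphere $S^n$. We give a new proof of the following theorem of Saucan \cite{S1,S2}.

\begin{thm}\label{main}
Let $n,m\ge2$, and let $G$ be a Kleinian group acting on $\HH^n$ whose elliptic elements have order at most $m$. Then there is a non-constant $G$-automorphic quasimeromorphic mapping $f:\HH^n\to\widehat{\RR^n}$. The constant $K$ in \eqref{qm} depends only on $n$ and $m$.
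\end{thm}

The existence problem goes back to Martio and Srebro \cite{MS1}, who solved it for groups of finite covolume \cite{MS2}. Tukia \cite{Tu} settled the torsion-free case, and Peltonen \cite{Pe} treated orientable Riemannian manifolds. Srebro \cite{Sr} showed that for $n\ge3$ no such mapping exists if $G$ has elliptics of unbounded orders with non-degenerate fixed sets. Theorem \ref{main} is proved for $n=3$ in \cite{S1} and for general $n$ in \cite{S2}; see also \cite{S3}.

All these existence proofs use Alexander's trick \cite{Al}: triangulate, and send the simplices alternately onto the two hemispheres of $S^n$. The dilatation is bounded when the simplices are uniformly fat. We express fatness in the hyperboloid model, where points of $\HH^n$ are vectors in $\RR^{n+1}$.

\begin{defn}
A geodesic simplex $\sigma\subset\HH^n$ with vertices $a_0,\dots,a_n$ is \emph{$\varphi$-fat} if
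\[
\diam\sigma\le1\quad\text{and}\quad|\det(a_0,\dots,a_n)|\ge\varphi\,(\diam\sigma)^n.
\]
A triangulation is \emph{$\varphi$-fat} if all its $n$-simplices are. It is \emph{labelled} if its vertices carry labels $0,\dots,n$ and every $n$-simplex has one vertex of each label.
\end{defn}

For simplices of diameter at most $1$ the determinant is comparable to the volume, so this is the usual notion of fatness. The substance of Theorem \ref{main} is the following statement.

\begin{thm}\label{fat}
For $G$ as in Theorem \ref{main}, $\HH^n$ has a locally finite, $\varphi$-fat, labelled geodesic triangulation that is $G$-invariant, labels included. Here $\varphi=\varphi(n,m)>0$.
\end{thm}

Saucan triangulates a neighbourhood of the singular set by hand, and its complement by Peltonen's theorem. He then superimposes the two triangulations and restores fatness where they overlap, by a case analysis in \cite{S1} and by the transversality method of Cheeger, M\"uller and Schrader \cite{CMS} in \cite{S2}. We use none of these steps.

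Our idea is to choose one $G$-invariant set of points and subdivide its Delaunay cells barycentrically. The points cannot be put in general position: for example, every orbit of a rotation lies on a circle. We ask for less, namely that the determinant of any $n+1$ neighbouring points be \emph{either zero or large}. This can be arranged because, locally, these determinants come from a finite list of polynomials. It is enough because the determinant of a barycentric simplex is a sum of such determinants, all of the same sign.

Several ingredients are borrowed. Moving the vertices of a Delaunay complex one at a time to avoid flat simplices is the method of Edelsbrunner et al.\ \cite{E}. Breslin \cite{Br} adapted it to the thick part of a hyperbolic manifold; see also \cite{BDG}. Alpert and Belolipetsky \cite{AB} used the finite groups generated by elements of small displacement, and the barycentric subdivision of an invariant Voronoi complex, to triangulate closed hyperbolic $3$-orbifolds with bounded vertex degree. The linear description of Delaunay cells comes from \cite{EP,DB}. The contribution here is the ``zero or large'' condition and its use in the presence of torsion (Section 4).

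\begin{rem}
The published version of \cite{S2} states a sharper result, in which only the elliptics with non-degenerate fixed set are assumed to have bounded orders. The two hypotheses agree when $n$ is odd. We do not treat that refinement for even $n$.
\end{rem}

Section 2 collects three standard tools, with proofs. Section 3 constructs a family of invariant triangulations, and Section 4 shows that one of them is fat.

\section{Preliminaries}

On $\RR^{n+1}=\RR\times\RR^n$ put $\langle(\xi,\eta),(\xi',\eta')\rangle=\xi\xi'-\eta\cdot\eta'$. Then $\HH^n$ is the sheet of $\{\langle x,x\rangle=1\}$ containing $e_0=(1,0)$, and $\langle x,y\rangle=\cosh d(x,y)$. The elements of $G$ are linear maps of determinant $1$. For $w$ a positive multiple of a point of $\HH^n$, we denote that point by $[w]$. The convex hull of a finite subset of $\HH^n$ is the intersection of $\HH^n$ with the convex cone that it spans.

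All balls $B(x,t)$ are closed. The \emph{Klein projection} $(\xi,\eta)\mapsto\eta/\xi$ maps $B(e_0,t)$ onto the Euclidean ball of radius $\tanh t$, and is bi-Lipschitz there. The letters $c$ and $C$ denote positive constants depending only on $n$ and $m$, which may change from line to line.

\subsection{Elliptic Transformations}
The bound on the orders is used only through the next lemma.

\begin{lem}\label{finite}
There is a finite list of finite subgroups of $O(n)$, depending only on $n$ and $m$, such that every finite subgroup of $G$ is conjugate in $\mathrm{Isom}(\HH^n)$ to one of them. In particular, finite subgroups of $G$ have order at most $N=N(n,m)$.
\end{lem}

\begin{proof}
A finite subgroup $\Gamma$ fixes $[\sum_{\gamma\in\Gamma}\gamma x]$ for any $x$, so we may conjugate it into the stabilizer $O(n)$ of $e_0$. For distinct $g,h\in\Gamma$, the eigenvalues of $h^{-1}g$ are roots of unity of order at most $m$, not all equal to $1$. Hence $\|g-h\|\ge2\sin(\pi/m)$, and compactness of $O(n)$ bounds $|\Gamma|$. There are finitely many groups of bounded order, and each has finitely many orthogonal representations on $\RR^n$ up to conjugation in $O(n)$.
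\end{proof}

\subsection{Delaunay's Tessellation}
Let $P\subset\HH^n$ be locally finite, with $d(x,P)\le1$ for all $x$. Let $V(x)$ be the set of points of $P$ nearest to $x$, and let $\Delta(x)$ be its convex hull. The $n$-dimensional polytopes among the $\Delta(x)$ are the \emph{Delaunay cells}. They need not be simplices.

\begin{lem}[cf.\ \cite{DB}]\label{delaunay}
The Delaunay cells form a locally finite, face-to-face tiling of $\HH^n$.
\end{lem}

\begin{proof}
The polytopes $\Delta(x)$ have diameter at most $2$ and vertices in $P$, so they form a locally finite family. The linear functional
\[
\ell_x(z)=\frac{\langle x,z\rangle}{\min_{p\in P}\langle x,p\rangle}
\]
is at least $1$ on $P$, with equality exactly on $V(x)$. Thus $\ell_x-\ell_y$ is $\le0$ on $V(x)$ and $\ge0$ on $V(y)$, and on either set it vanishes exactly on $V(x)\cap V(y)$. So $\Delta(x)\cap\Delta(y)$ is a face of both polytopes, possibly empty.

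Given $z\in\HH^n$, choose $x$ minimizing the proper function $\ell_x(z)=\cosh d(x,z)/\cosh d(x,P)$. If $z\notin\Delta(x)$, there is a vector $u$ with $\langle u,z\rangle<0$ and $\langle u,v\rangle\ge0$ for all $v\in V(x)$. For small $t>0$ we have $V([x+tu])\subset V(x)$. Replacing $x$ by $x+tu$ therefore decreases the numerator of $\ell_x(z)$ and does not decrease the denominator. Since $\ell_{x+tu}=\ell_{[x+tu]}$, this contradicts minimality. So the $\Delta(x)$ cover $\HH^n$. By local finiteness, the $n$-dimensional ones already do.
\end{proof}

\subsection{Alexander's Trick}

\begin{lem}[cf.\ \cite{Al,MS2,Tu}]\label{alexander}
Suppose that $\HH^n$ has a locally finite, $\varphi$-fat, labelled geodesic triangulation that is $G$-invariant, labels included. Then there is a non-constant $G$-automorphic quasimeromorphic mapping with $K=K(n,\varphi)$.
\end{lem}

\begin{proof}
Let $\sigma$ be an $n$-simplex with vertices $a_0,\dots,a_n$, listed by label, and let $\varepsilon$ be the sign of $\det(a_0,\dots,a_n)$. For $z=\sum t_ja_j\in\sigma$ put
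\[
\Phi(z)=\bigl(\varepsilon\min_jt_j,\ t_1-t_0,\ \dots,\ t_n-t_0\bigr)\ne0,
\qquad f(z)=\frac{\Phi(z)}{|\Phi(z)|}\in S^n.
\]
On a face common to two simplices the coefficients $t_j$ agree and $\min_j t_j=0$, so $f$ is well defined and continuous. It is $G$-invariant because $G$ preserves labels and determinants. The map $\Phi$ is linear on each piece $\{t_k=\min_jt_j\}$ of $\sigma$, so $f$ is locally Lipschitz. It remains to prove \eqref{qm}, with $J_f>0$, at an interior point $z$ of such a piece.

Apply an orientation-preserving isometry so that $z=e_0$. Put $\delta=\diam\sigma$ and $S=\mathrm{diag}(1,\delta,\dots,\delta)$, and write the matrix $(a_0,\dots,a_n)$ as $SW$. The entries of $W$ are at most $2$ in modulus, because $d(e_0,a_j)\le\delta\le1$. By fatness, $|\det W|\ge\varphi$. The linear map
\[
T(t)=(\varepsilon t_k,\ t_1-t_0,\ \dots,\ t_n-t_0)
\]
has determinant $\varepsilon$ for every $k$. Near $z$ we have $\Phi=AS^{-1}$, where $A=TW^{-1}$. By Cramer's rule $\|A\|$ is bounded in terms of $n$ and $\varphi$, and $\det A=1/|\det W|$ is bounded below by a positive constant depending on $n$.

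Orient both $\HH^n$ and $S^n$ by calling a tangent frame $u_1,\dots,u_n$ at $w$ positive if $\det(w,u_1,\dots,u_n)>0$. For a tangent vector $u\in\{0\}\times\RR^n$ at $z$, the vector $f'(z)u$ is the component of $Au/(\delta|Ae_0|)$ orthogonal to $Ae_0$. Hence
\[
|f'(z)|\le\frac{\|A\|}{\delta|Ae_0|},\qquad
J_f(z)=\frac{\det A}{\delta^n|Ae_0|^{n+1}}>0,
\]
and $|f'(z)|^n/J_f(z)\le\|A\|^{n+1}/\det A\le K(n,\varphi)$.
\end{proof}

\section{Constructing Triangulations}

\subsection{Invariant Neighbourhoods}
We first choose a scale at which $G$ looks finite. Let $R(x)$ be the supremum of those $t\in(0,1]$ for which the set $\{g\in G: d(x,gx)\le2t\}$ generates a finite group. The function $R$ is $G$-invariant, and it is positive because $G$ is discrete. It is $1$-Lipschitz because $d(y,gy)\le 2(t-d(x,y))$ implies $d(x,gx)\le2t$. Put $r=R/100$. Then
\begin{equation}\label{lip}
0<r(x)\le\tfrac1{100},\qquad|r(x)-r(y)|\le\tfrac1{100}\,d(x,y),
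\end{equation}
and the group
\[
\Gamma_x=\bigl\langle\, g\in G: d(x,gx)\le100\,r(x)\,\bigr\rangle
\]
is finite. By Lemma \ref{finite}, $|\Gamma_x|\le N$.

Choose a maximal family of balls $B_i=B(x_i,r_i)$, with $r_i=r(x_i)$, whose images in $\HH^n/G$ are pairwise disjoint. The family is finite or countable, and we index it by $i=1,2,\dots$. Let $L(x)$ be the set of pairs $(g,i)$, with $g\in G$, such that $gB_i$ meets $B(x,10r(x))$.

\begin{lem}\label{net}
Let $x\in\HH^n$ and $r=r(x)$.
\begin{enumerate}
\item[(a)] If $(g,i)\in L(x)$, then $\frac89r\le r_i\le\frac{10}9r$ and $gB_i\subset B(x,13r)$.
\item[(b)] If $(g,i),(h,i)\in L(x)$, then $gh^{-1}\in\Gamma_x$.
\item[(c)] $L(x)$ has at most $M=M(n,m)$ elements.
\item[(d)] Some ball $gB_i$ is contained in $B(x,4r)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lip}, $|r_i-r|\le(10r+r_i)/100$, which gives (a). For (b), note that $d(x,gh^{-1}x)\le d(x,gx_i)+d(hx_i,x)\le26r$. Balls $gB_i$ with different indices $i$ are disjoint, so (a) and a comparison of volumes bound the number of indices occurring in $L(x)$. By (b), each index occurs at most $N$ times, and (c) follows. Finally, by maximality $B(x,r)$ meets some $gB_i$, and this ball lies in $B(x,r+2r_i)\subset B(x,4r)$.
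\end{proof}

\subsection{The Triangulations}
Choose any points $p_i\in B_i$, and write $p=(p_i)$ and $P=\bigcup_iGp_i$. By Lemma \ref{net}(c) and (d), the set $P$ is locally finite and
\begin{equation}\label{cell}
\Delta(x)\subset B(x,4r(x)),\qquad|V(x)|\le M\qquad\text{for all }x.
\end{equation}
So Lemma \ref{delaunay} applies, and the resulting tiling is $G$-invariant.

For each face $F$ of a Delaunay cell, including the cell itself, let $b_F\in\RR^{n+1}$ be the sum of the vertices of $F$. The point $[b_F]$ lies in the relative interior of $F$, and we give it the label $\dim F$. Let $\mathcal T(p)$ be the barycentric subdivision with these vertices. Its $n$-simplices have vertices $[b_{F_0}],\dots,[b_{F_n}]$, where $F_0\subset\dots\subset F_n$ is a flag of faces with $\dim F_j=j$. Since $gb_F=b_{gF}$, the triangulation $\mathcal T(p)$ has all the properties required in Theorem \ref{fat}, except possibly fatness.

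\section{Fattening Triangulations}

\subsection{Local Determinants}
A \emph{cluster with centre $x$} is a tuple $\tau=((g_0,i_0),\dots,(g_n,i_n))$ such that all the balls $g_jB_{i_j}$ meet $B(x,4r(x))$. The indices $i_j$ may repeat. Put
\[
D_\tau(p)=\det(g_0p_{i_0},\dots,g_np_{i_n}),\qquad
\|D_\tau\|=\max_{p\in\prod B_i}|D_\tau(p)|.
\]
The function $D_\tau$ involves at most $n+1$ of the variables $p_i$. In each of them it is a homogeneous polynomial of degree at most $n+1$.

\begin{lem}\label{dichotomy}
If $\tau$ is a cluster with centre $x$, then either $\|D_\tau\|=0$ or $\|D_\tau\|\ge c\,r(x)^n$.
\end{lem}

\begin{proof}
Write $r=r(x)$. Every element of $\Gamma_x$ is a product of at most $N$ of its defining generators, so $\Gamma_xx\subset B(x,100Nr)$. By convexity, this ball contains the fixed point $o=[\sum_{\gamma\in\Gamma_x}\gamma x]$ of $\Gamma_x$. Apply an isometry so that $o=e_0$ and $\Gamma_x\subset O(n)$ is on the list of Lemma \ref{finite}. This changes $D_\tau$ at most by a sign.

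For each index $i$ occurring in $\tau$, fix one pair $(h_i,i)$ of $\tau$ and write
\[
h_ip_i=\lambda_i\,(1,ry_i),\qquad\lambda_i\ge1,\quad y_i\in\RR^n.
\]
By Lemma \ref{net}(b), $\gamma_j=g_jh_{i_j}^{-1}$ belongs to $\Gamma_x$. Therefore
\[
D_\tau(p)=\lambda_{i_0}\cdots\lambda_{i_n}\,r^nE(y),\qquad
E(y)=\det\begin{pmatrix}1&\cdots&1\\ \gamma_0y_{i_0}&\cdots&\gamma_ny_{i_n}\end{pmatrix}.
\]
The polynomial $E$ is determined by the matrices $\gamma_j$ and by the pattern of coincidences among the $i_j$. Up to renaming variables, it thus belongs to a finite set depending only on $n$ and $m$. If $E$ is the zero polynomial, then $\|D_\tau\|=0$.

Suppose that $E\ne0$. By Lemma \ref{net}(a), $h_iB_i$ has radius at least $8r/9$ and lies in $B(e_0,(100N+13)r)\subset B(e_0,N+1)$. The Klein projection is bi-Lipschitz on the last ball. So, as $p_i$ ranges over $B_i$, the variable $y_i$ covers a Euclidean ball of radius $c$ whose centre has norm at most $C$. The maximum of $|E|$ over a product of such balls is a positive continuous function of their centres. By compactness, and since there are finitely many $E$, it has a positive lower bound depending only on $n$ and $m$.
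\end{proof}

\subsection{Choosing the Vertices}
We now make all the $|D_\tau|$ comparable to their maxima at the same time.

\begin{lem}\label{poly}
For every $k$ there is $\theta=\theta(n,k)\in(0,1)$ with the following property. Let $B\subset\HH^n$ be a ball of radius at most $1$. Given at most $k$ homogeneous polynomials $Q_s$ on $\RR^{n+1}$ of degree at most $n+1$, there is $q\in B$ with $|Q_s(q)|\ge\theta\max_B|Q_s|$ for all $s$.
\end{lem}

\begin{proof}
We may assume that $B=B(e_0,t)$. Its points are $\lambda(y)\,(1,y\tanh t)$, where $|y|\le1$ and $1\le\lambda(y)\le2$. At the cost of a factor $2^{n+1}$, it therefore suffices to treat arbitrary polynomials of degree at most $n+1$ on the unit ball of $\RR^n$. Discard those that are zero, and normalize the others to have maximum modulus $1$. The normalized tuples form a compact set. On it, the function $\max_y\min_s|Q_s(y)|$ is continuous, and it is positive because $\prod_sQ_s\ne0$.
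\end{proof}

\begin{lem}\label{gap}
The points $p_i\in B_i$ can be chosen so that, for all $x\in\HH^n$ and all $v_0,\dots,v_n\in P\cap B(x,4r(x))$,
\begin{equation}\label{zl}
\det(v_0,\dots,v_n)=0\qquad\text{or}\qquad|\det(v_0,\dots,v_n)|\ge c\,r(x)^n.
\end{equation}
\end{lem}

\begin{proof}
Multiplying all the $g_j$ on the left by one element of $G$ gives another cluster with the same function $D_\tau$. If $i$ occurs in $\tau$, we may thus assume that $\tau$ contains $(\mathrm{id},i)$. If $x$ is a centre of $\tau$, then all balls of $\tau$ meet $B(x_i,r_i+8r(x))$, which lies in $B(x_i,10r_i)$ by Lemma \ref{net}(a). So all pairs of $\tau$ belong to $L(x_i)$. Consequently each variable $p_i$ occurs in at most $M^{n+1}$ different functions $D_\tau$. Put $\theta=\theta(n,M^{n+1})$.

We choose $p_1,p_2,\dots$ in turn. Let $\mu_i(\tau)$ be the maximum of $|D_\tau|$ over the variables that are still free once $p_1,\dots,p_i$ have been chosen. Thus $\mu_0(\tau)=\|D_\tau\|$. To choose $p_i$, consider each function $D_\tau$ in which it occurs, and give the later variables of that function the values they have at a point where $\mu_{i-1}(\tau)$ is attained. This leaves a homogeneous polynomial in $p_i$ whose maximum modulus on $B_i$ is $\mu_{i-1}(\tau)$. Lemma \ref{poly} provides one point $p_i\in B_i$ such that
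\[
\mu_i(\tau)\ge\theta\,\mu_{i-1}(\tau)
\]
for all these $\tau$. For every other cluster, $\mu_i(\tau)=\mu_{i-1}(\tau)$.

A cluster involves at most $n+1$ indices, so the resulting sequence $p$ satisfies $|D_\tau(p)|\ge\theta^{n+1}\|D_\tau\|$ for every $\tau$. The determinant in \eqref{zl} is $D_\tau(p)$ for a cluster with centre $x$, and Lemma \ref{dichotomy} completes the proof.
\end{proof}

\subsection{Fatness of the Subdivision}

\begin{proof}[Proof of Theorem \ref{fat}]
Take $p$ as in Lemma \ref{gap}. Let $\sigma$ be the simplex of $\mathcal T(p)$ given by a flag $F_0\subset\dots\subset F_n=\Delta(x)$, and write $b_j=b_{F_j}$. By multilinearity,
\begin{equation}\label{sum}
0\ne\det(b_0,\dots,b_n)=\sum\det(v_0,\dots,v_n),
\end{equation}
where each $v_j$ runs over the vertices of $F_j$.

The vectors $b_0,\dots,b_j$ are a basis of the linear span of $F_j$, and $F_j$ lies on one side of its facet $F_{j-1}$. Hence each vertex $v_j$ of $F_j$ equals $\alpha_jb_j$ plus a linear combination of $b_0,\dots,b_{j-1}$, with $\alpha_j\ge0$. It follows that
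\[
\det(v_0,\dots,v_n)=\alpha_0\cdots\alpha_n\det(b_0,\dots,b_n).
\]
So the non-zero terms of \eqref{sum} all have the same sign, and there is at least one of them. By \eqref{cell} and \eqref{zl},
\[
|\det(b_0,\dots,b_n)|\ge c\,r(x)^n.
\]
By \eqref{cell} again, $\diam\sigma\le8r(x)<1$ and $\langle b_j,b_j\rangle\le M^2\cosh1\le(2M)^2$. Therefore
\[
\bigl|\det([b_0],\dots,[b_n])\bigr|\ge(2M)^{-n-1}c\,r(x)^n\ge\varphi\,(\diam\sigma)^n,
\]
with $\varphi=\varphi(n,m)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{alexander} to the triangulation of Theorem \ref{fat}.
\end{proof}

\end{document}
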